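\documentclass[12pt,reqno]{amsart}
\usepackage[textwidth=468pt,textheight=648pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mV}{m_{\mathcal V}}
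\newcommand{\lV}{\ell_{\mathcal V}}
\newcommand{\bs}{\mathbf s}

\title{Augmentation ranks of iterated Whitehead doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the $N$-fold untwisted Whitehead double of every nontrivial knot has augmentation rank at least $2^{N+1}$. Gao--Gu--Li--Wang proved this for two-bridge knots, where the bound is the bridge number. More generally, any curve of peripheral values of rank-$d$ augmentations, other than the lines $\lambda=\pm1$, gives the bound $2^Nd$. We extend this to arbitrary framings and clasps, with a sharp list of exceptions. For every iterated twisted double of every connected sum of two-bridge and torus knots, we decide whether the augmentation rank equals the bridge number. We also show that the first two Whitehead doubles of the square knot have augmentation ranks $5$ and $11$.
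\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $K\subset S^3$ be a knot with group $\pi_K$, meridian $m$, and preferred longitude $\ell$. Suppose that $\pi_K$ acts irreducibly on $\C^d$, with $m$ acting as $\diag(\mu,1,\dots,1)$ and $\mu\ne1$. Then $\ell$ acts on the $\mu$-eigenline by a scalar $\lambda$, and we call $(\mu,\lambda)$ a \emph{rank-$d$ point} of $K$. Cornwell \cite[Theorems 1.2 and 1.5]{Cornwell} identified these representations with the augmentations of Ng's cord algebra \cite{Ng} at which $\mu\neq1$. The largest $d$ that occurs is the \emph{augmentation rank} $\ar(K)$. It satisfies
\begin{equation}\label{eq:chain}
 \ar(K)\le\mr(K)\le b(K),
\end{equation}
where $\mr$ is the meridional rank and $b$ is the bridge number.

Cappell and Shaneson asked whether $\mr(K)=b(K)$ always holds \cite[Problem 1.11]{Kirby}. The equality $\ar(K)=b(K)$ is a stronger property: it says that a single linear representation certifies the bridge number. Torus knots have this property, while $8_{16}$ and $8_{17}$ do not \cite{Cornwell}. Cornwell--Hemminger \cite{CH} proved that it passes to certain satellites with braid patterns, and that it fails for certain cables of the torus knots $T(p,p+1)$.

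Write $D_t^\eps(K)$ for the $t$-twisted Whitehead double with clasp sign $\eps=\pm1$, and put $\Wh=D_0^+$. By Schubert \cite{Schubert}, $b(D^\eps_t(K))=2b(K)$ for nontrivial $K$. The meridional rank of a single double was studied by Dutra \cite{Dutra}, and the $\SL_2(\C)$ representations of the pattern and of doubles in \cite{Tillmann,Schilder}. The closest earlier work is that of Gao--Gu--Li--Wang \cite[Theorem 1.1]{GGLW}. They prove that all three terms of \eqref{eq:chain} equal $2^{N+1}$ for $\Wh^N(K)$ when $K$ is a two-bridge knot.

Their construction extends the sum of a representation and its dual across the pattern. To iterate it, they need a curve of points with a branch along which $\mu$ has a pole, and $\lambda^2$ has either a pole or a zero of higher order than the pole of $\mu$. They obtain this branch from the boundary slopes of two-bridge knots. They also show that some hypothesis is needed: the square knot $S$ has $\ar(S)=3$ and $\ar(\Wh(S))\le5$. Its rank-three points lie on the line $\lambda=1$.

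\subsection{Main results}

We remove the condition on branches, and with it the restriction to two-bridge knots.

\begin{theorem}\label{thm:untwisted}
Suppose that $K$ has infinitely many rank-$d$ points with $\lambda\neq\pm1$. Then
\[
 \ar(\Wh^N(K))\ge2^Nd\qquad\text{for every }N\geq0.
\]
If $d=b(K)$, the augmentation rank, meridional rank, and bridge number of $\Wh^N(K)$ all equal $2^Nd$. Every nontrivial knot satisfies the hypothesis with $d=2$, and so has $\ar(\Wh^N(K))\ge2^{N+1}$.
\end{theorem}

The framings and clasps may also vary. A \emph{word} of length $N$ is a sequence $\bs=((\eps_1,t_1),\dots,(\eps_N,t_N))$, and we set
\[
 D_\bs(K)=D^{\eps_N}_{t_N}\circ\dots\circ D^{\eps_1}_{t_1}(K).
\]
For $w\in\Z$, we define \emph{$w$-resonant} words recursively. The empty word is never resonant. A nonempty word is $w$-resonant if $t_1=w$, or if $t_1=w-\eps_1$ and deleting the first letter leaves a $3\eps_1$-resonant word. In particular, a nonempty word with all $t_j=0$ is $w$-resonant only for $w=0$. A pair of complex numbers is \emph{transcendental} if at least one coordinate is transcendental over $\Q$.

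\begin{theorem}\label{thm:twisted}
Let $(\mu,\lambda)$ be a transcendental rank-$d$ point of $K$, and let $\bs$ be a word of length $N$. Then
\[
 \ar(D_\bs(K))\ge2^Nd,
\]
except possibly when $\lambda=\pm\mu^{-w}$ for an integer $w$ and $\bs$ is $w$-resonant. For each $w\in\Z$, there is a knot with a transcendental point of this form for which the inequality fails for every $w$-resonant word.
\end{theorem}

The proof adds two constructions to that of \cite{GGLW}. First, we pair a representation with the dual of a Galois conjugate, which lets us avoid most degenerate peripheral values. In the remaining cases we cross two Whitehead patterns at once, using a four-dimensional representation of the pattern group.

For a large class of companions we obtain a complete answer. Call $K$ \emph{exceptional} if it is a connected sum of one or more knots $T(p_i,p_i+1)$, $p_i\geq2$, and their mirror images. Its \emph{weight} is $w(K)=\sum_i\pm(p_i^2-1)$, with the plus sign for the positive torus knots.

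\begin{theorem}\label{thm:classification}
Let $K$ be a connected sum of one or more nontrivial two-bridge or torus knots, and let $\bs$ be a word of length $N$. If $K$ is exceptional and $\bs$ is $w(K)$-resonant, then $\ar(D_\bs(K))<b(D_\bs(K))$. In every other case,
\begin{equation}\label{eq:sharp}
 \ar(D_\bs(K))=\mr(D_\bs(K))=b(D_\bs(K))=2^Nb(K).
\end{equation}
\end{theorem}

Thus the theorem of Gao--Gu--Li--Wang holds with all framings and clasps for every two-bridge knot other than the trefoils, and it fails for $D_3^\pm(T(2,3))$. The equalities also hold for $T(2,5)\#\overline{T(2,5)}$, although its rank-three points have $\lambda=1$, like those of the square knot.

Here are two more classes of companions. A knot is \emph{$\pi$-hyperbolic} if the orbifold with underlying space $S^3$ and cone angle $\pi$ along the knot is hyperbolic.

\begin{theorem}\label{thm:prime}
\leavevmode
\begin{enumerate}
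\item If $K$ is a Montesinos knot with at least three rational tangles, all with odd denominators $\alpha_i\ge3$, then \eqref{eq:sharp} holds for every word.
\item If $K$ is $\pi$-hyperbolic, there is an integer $w$ such that $\ar(D_\bs(K))\ge3\cdot2^N$ for every word $\bs$ of length $N$ that is not $w$-resonant. If $b(K)=3$, then \eqref{eq:sharp} holds for these words.
\end{enumerate}
\end{theorem}

Similarly, let $K$ be the closure of an $n$-braid of writhe $w$, with $\ar(K)=n\geq2$. By \cite[Theorem 1.10]{Cornwell}, it has a curve of rank-$n$ points with $\lambda=(-\mu)^{-w}$. Theorem~\ref{thm:twisted} then gives \eqref{eq:sharp} for all words that are not $w$-resonant.

If we may choose the framing, no hypothesis on the companion is needed.

\begin{theorem}\label{thm:five}
For every knot $K$ and each sign $\eps$, at least one of any five consecutive integers $t$ satisfies $\ar(D_t^\eps(K))\ge2\ar(K)$.
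\end{theorem}

Hence every nontrivial knot with $\ar(K)=b(K)$ satisfies \eqref{eq:sharp} for infinitely many words of each positive length.

Our last result computes two ranks left open in \cite{GGLW}. It shows that an untwisted double can have more than twice the augmentation rank of its companion.

\begin{theorem}\label{thm:square}
For the square knot $S$, we have $\ar(\Wh(S))=5$ and $\ar(\Wh^2(S))=11$. For all $N\ge2$,
\[
 11\cdot2^{N-2}\le\ar(\Wh^N(S))<12\cdot2^{N-2}=b(\Wh^N(S)).
\]
\end{theorem}

We do not determine $\ar(\Wh^N(S))$ for $N\ge3$. Nor do we decide whether a single algebraic point with $\lambda\ne\pm1$ would suffice in Theorem~\ref{thm:untwisted}.

\subsection{Conventions and organization}

Knots are oriented. Representations are complex and finite-dimensional, and we often use the same symbol for a group element and its image. Taking the mirror image replaces $(m,\ell)$ by $(m,\ell^{-1})$. We use the formulas $b(K_1\#K_2)=b(K_1)+b(K_2)-1$ and $b(T(p,q))=p$ for $2\le p<q$, both from \cite{Schubert}.

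Section~\ref{sec:doubling} sets up a single doubling step. Section~\ref{sec:iteration} iterates it and proves Theorem~\ref{thm:untwisted} and the inequality of Theorem~\ref{thm:twisted}. Section~\ref{sec:upper} gives the upper bounds for resonant words. Section~\ref{sec:companions} proves Theorems~\ref{thm:classification} and~\ref{thm:prime} and completes Theorem~\ref{thm:twisted}. The last two sections prove Theorems~\ref{thm:five} and~\ref{thm:square}.

\section{Full representations and Whitehead doubling}\label{sec:doubling}

\subsection{Full representations}

The \emph{microlocal rank} of a representation $V$ of $\pi_K$ is $\dim(m-1)V$. We need a substitute for irreducibility when this rank exceeds one.

\begin{definition}
Put $U=(m-1)V$ and $V^m=\ker(m-1)$. The representation $V$ is \emph{full} if $V=U\oplus V^m$ and $V$ has no nonzero trivial subrepresentation or quotient. Its \emph{peripheral part} is $U$ with the action of $m$ and $\ell$. When this action is diagonalizable, we record it as a list of joint eigenvalues $(\mu_j,\lambda_j)$.
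\end{definition}

Direct sums and duals of full representations are full, and dualizing inverts the eigenvalues. A full representation with $\dim U=1$ is irreducible. Indeed, an invariant subspace either contains $U$ or lies in $V^m$. Since $m$ normally generates $\pi_K$, the quotient is trivial in the first case, and the subspace is trivial in the second. So the rank-$d$ points are the peripheral parts of the full $d$-dimensional representations of microlocal rank one.

Automorphisms of the field $\C$ act on representations, and so preserve the set of rank-$d$ points. This set is constructible by Chevalley's theorem.

The next lemma is \cite[Theorem 1.9]{Cornwell} when $k=1$.

\begin{lemma}\label{lem:sum}
Let $V_1,V_2$ be full representations for $K_1,K_2$, with peripheral parts $(\mu_j,\lambda_j)$ and $(\mu_j,\lambda'_j)$, $1\le j\le k$. Then $K_1\#K_2$ has a full representation of dimension $\dim V_1+\dim V_2-k$ with peripheral part $(\mu_j,\lambda_j\lambda_j')$.
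\end{lemma}

\begin{proof}
Identify both peripheral parts with one space $U$ by their eigenbases. On $U\oplus V_1^m\oplus V_2^m$, let $\pi_{K_i}$ act as given on $U\oplus V_i^m$ and trivially on the other summand. The two actions agree on the meridian, so they define a representation for $K_1\#K_2$. It is generated by $U$, so it has no trivial quotient. A fixed vector projects to a fixed vector of each $V_i$, so it is zero. Finally, the longitude is the product of the two longitudes.
\end{proof}

\subsection{The pattern group and gluing}

We use the description of the pattern in \cite[Section 3]{Dutra} and \cite[Section 2.2]{GGLW}. Its exterior in the solid torus $\mathcal V$ has group
\[
 G=\langle x_1,x_2,\lV\mid x_2=\lV^{-1}x_1\lV,\ \mV\lV=\lV\mV\rangle,
 \qquad \mV=x_2x_1^{-1}x_2^{-1}x_1 .
\]
The meridian of the pattern is $x_1$, and its longitude, which commutes with $x_1$, is
\[
 h=x_1^{-1}x_0x_1^{-1}x_2,\qquad\text{where } x_0=\lV x_1\lV^{-1}.
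\]
The group of $J=D^\eps_t(K)$ is the pushout of $G$ and $\pi_K$, with
\begin{equation}\label{eq:gluing}
 \mV=m_K,\qquad \lV=(\ell_Km_K^t)^\eps,\qquad m_J=x_1,\qquad \ell_J=h^\eps .
\end{equation}
The case $\eps=-1$ follows from the case $\eps=1$ by taking mirror images. In this convention, $D_{-1}^+$ of the unknot is the right-handed trefoil.

\begin{lemma}\label{lem:glue}
Let $V$ be a full representation of $\pi_K$ with peripheral part $U$. Let $\sigma\colon G\to\GL(U)$ send $\mV$ and $\lV$ to the restrictions of $m_K$ and $(\ell_Km_K^t)^\eps$. If $\sigma(x_1)$ is diagonalizable, then $V$ extends to a full representation of $\pi_J$. Its peripheral part is $(\sigma(x_1)-1)U$, with the action of $\sigma(x_1)$ and $\sigma(h)^\eps$.
\end{lemma}

\begin{proof}
Let $x_1,x_2$ act by $\sigma$ on $U$ and trivially on $V^{m_K}$. The relations hold on both summands. There is no trivial subrepresentation or quotient, since there is none for $\pi_K$.
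\end{proof}

\subsection{The one-step correspondence}

Call $(\mu,\eta)\in(\C^*)^2$ \emph{admissible} if $\mu\ne1$, $\eta\ne1$, and $\mu\eta\ne-1$. For such a pair, put
\[
 \theta=\frac{\mu+\eta}{1+\mu\eta},\qquad\text{so that}\qquad
 1\pm\theta=\frac{(\mu\pm1)(\eta\pm1)}{1+\mu\eta}.
\]
In particular, $\theta\neq1$. The matrices in the next lemma are those of \cite[Section 2.3]{GGLW}. We redo the calculation to express the result in terms of $\theta$.

\begin{lemma}\label{lem:block}
Let $(\mu,\eta)$ be admissible, and let $\lambda_1/\lambda_2=\eta$. There is a representation $\sigma\colon G\to\GL_2(\C)$ with
\[
 \sigma(\mV)=\diag(\mu,\mu^{-1}),\quad \sigma(\lV)=\diag(\lambda_1,\lambda_2),\quad\operatorname{rank}(\sigma(x_1)-1)=1 .
\]
The eigenvalues $\nu$ and $\xi$ of $x_1$ and $h$ on the image of $\sigma(x_1)-1$ are algebraic over $\Q(\mu,\eta)$ and satisfy
\begin{align}
 \nu+\xi&=\theta(1+\nu\xi),\label{eq:A}\\
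 \mu+\mu^{-1}&=1+\theta^2+(1-\theta)(\nu+\nu^{-1}).\label{eq:B}
\end{align}
If $\mu=-1$, then
\begin{equation}\label{eq:C}
 \nu=-1,\qquad(\xi-1)^2(\eta+1)^2=(\xi+1)^2(\eta^2+1).
\end{equation}
\end{lemma}

\begin{proof}
Choose a root $c$ of the quadratic equation
\begin{equation}\label{eq:c}
 (\eta-1)(\mu\eta+1)\mu c^2=(\mu\eta^2-1)\nu,\qquad\text{where }\nu=(\mu+1)c-1 .
\end{equation}
Here $\nu\neq0$, since $\nu=0$ would force $c=0$ and hence $\nu=-1$. Put $v=(1,1)^T$, $f=(\mu c-1,c-1)$, and $L=\diag(\lambda_1,\lambda_2)$. Let $\lV$ act by $L$, and let $x_1$ act by $1+vf$, which has determinant $\nu$. With $r=(\mu c-1)(c-1)=\mu c^2-\nu$, we find
\begin{align*}
 \nu\,x_2x_1^{-1}&=\begin{pmatrix}\mu c^2-r/\eta&\mu c(c-1)(\eta^{-1}-1)\\ c(\mu c-1)(\eta-1)&\mu c^2-r\eta\end{pmatrix},\\
 \nu\,x_1^{-1}x_2&=\begin{pmatrix}\mu c^2-r\eta&c(c-1)(\eta^{-1}-1)\\ \mu c(\mu c-1)(\eta-1)&\mu c^2-r/\eta\end{pmatrix}.
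\end{align*}
Equation \eqref{eq:c} says that $\mu c^2-r/\eta=\mu(\mu c^2-r\eta)$. So $\mV$ acts by $\diag(\mu,\mu^{-1})$, which commutes with $L$. This defines $\sigma$.

From $hv=\xi v$ we get $x_1^{-1}x_2v=\nu\xi\,x_0^{-1}v$. Modulo $\C v$, this reads
\[
 (fLv)\,L^{-1}v\equiv-\xi\,(fL^{-1}v)\,Lv.
\]
Also $Lv\equiv-(\det L)L^{-1}v\not\equiv0$, because $\eta\ne1$. Therefore
\begin{equation}\label{eq:xi}
 \eta(\mu c-1)+(c-1)=\xi\bigl((\mu c-1)+\eta(c-1)\bigr).
\end{equation}
Multiplying by $(\mu+1)/(1+\mu\eta)$ gives $\nu-\theta=\xi(\nu\theta-1)$, which is \eqref{eq:A}. Next, \eqref{eq:c} gives
\[
 (1-\theta)\frac{(\nu+1)^2}{\nu}
 =\frac{(\mu+1)^2}{\mu}\cdot\frac{(\mu-1)(\mu\eta^2-1)}{(1+\mu\eta)^2}
 =\frac{(\mu+1)^2}{\mu}-(1+\theta)^2,
\]
which is \eqref{eq:B}. If $\mu=-1$, then \eqref{eq:c} and \eqref{eq:xi} become $(\eta-1)^2c^2=\eta^2+1$ and $(\xi-1)(\eta+1)=(\xi+1)(\eta-1)c$. These imply \eqref{eq:C}. Finally, the entries of $x_0,x_1,x_2$ lie in $\Q(\mu,\eta,c)$, and so do $\nu$ and $\xi$.
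\end{proof}

We call $(\nu,\xi)$ an \emph{output} of $(\mu,\eta)$. Equations \eqref{eq:A} and \eqref{eq:B} are unchanged if either of the two pairs is replaced by its coordinatewise inverse.

\begin{definition}
If $K$ has a full $n$-dimensional representation with peripheral part $(\mu,\lambda_1),(\mu^{-1},\lambda_2)$, we call $(\mu,\lambda_1/\lambda_2)$ a \emph{rank-$n$ input} of $K$.
\end{definition}

Two points $(\mu,\lambda')$ and $(\mu,\lambda'')$, of ranks $d'$ and $d''$, give the input $(\mu,\lambda'\lambda'')$ of rank $d'+d''$: add the first representation to the dual of the second. Lemmas~\ref{lem:glue} and~\ref{lem:block} give the following.

\begin{proposition}\label{prop:step}
Let $(\mu,\eta)$ be a rank-$n$ input of $K$. Suppose that $(\mu,(\eta\mu^{2t})^\eps)$ is admissible and has an output $(\nu,\xi)$ with $\nu\ne1$. Then $(\nu,\xi^\eps)$ is a rank-$n$ point of $D_t^\eps(K)$.\qed
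\end{proposition}

\section{Iteration at transcendental points}\label{sec:iteration}

Call a pair $(\mu,\lambda)\in(\C^*)^2$ \emph{generic} if it is transcendental, $\mu\ne1$, and $\lambda\ne\pm\mu^k$ for every $k\in\Z$. This condition is preserved by $\lambda\mapsto(\lambda\mu^t)^\eps$. We will show that a generic point of the companion produces a generic point after at most two doubling steps.

Suppose that $\Q(\mu,\eta)$ has transcendence degree one, and let $F$ be its algebraic closure in $\C$. We regard elements of $F$ as algebraic functions on a curve over $\Qb$. By a \emph{place} we mean a place $F\to\Qb\cup\{\infty\}$ that is the identity on $\Qb$. At a given place, we write $f\to a$ if $f$ has value $a$, and $f\sim g$ if $f/g\to1$. A transcendental element of $F$ takes each value in $\Qb\cup\{\infty\}$ at some place.

\subsection{The degenerate outputs}

Let $(\nu,\xi)$ be an output of an admissible pair $(\mu,\eta)$, and put $y=\nu+\nu^{-1}$. The definition of $\theta$ and \eqref{eq:A} give
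\begin{equation}\label{eq:solve}
 \eta=\frac{\theta-\mu}{1-\mu\theta}\quad\text{if }\mu\ne-1,\qquad
 \xi=\frac{\theta-\nu}{1-\nu\theta}\ \text{ and }\ \theta=\frac{\nu+\xi}{1+\nu\xi}\quad\text{if }\nu\ne\pm1 .
\end{equation}
A vanishing denominator would force $\mu^2=1$ in the first formula, and $\nu^2=1$ in the others.

\begin{lemma}\label{lem:table}
If $\mu\ne-1$ and $\nu\ne\pm1$, then the three conditions in each column are equivalent:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
 \eta=-1&\eta=-\mu&\mu\eta=1&\mu^2\eta=1&\mu\eta^2=-1\\
 \theta=-1&\theta=0&\theta=y+1&\theta=y&\theta=y/2\\
 \xi=-1&\xi=-\nu&\xi=-\nu^{-2}&\xi=-\nu^{-3}&\xi=\nu^{-1}
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
The last two rows are equivalent by \eqref{eq:solve}. For the first two rows, the first two columns follow from the definition of $\theta$. For the other columns, \eqref{eq:B} gives
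\begin{align*}
 (1-\theta)(y+1-\theta)&=\frac{(\mu^2-1)(\mu\eta-1)}{\mu(1+\mu\eta)},\\
 (1-\theta)(y-\theta)&=\frac{(\mu-1)(\mu^2\eta-1)}{\mu(1+\mu\eta)},\\
 (1-\theta)(y-2\theta)&=\frac{(\mu-1)^2(\mu+1)(\mu\eta^2+1)}{\mu(1+\mu\eta)^2}.\qedhere
\end{align*}
\end{proof}

A pair $(\mu,\eta)$ of transcendence degree one is \emph{critical} if there is a place at which $\mu\eta^2\to1$ and either $\mu\to0$ or $\mu\to\infty$.

\begin{lemma}\label{lem:noncritical}
Let $(\mu,\eta)$ be admissible, of transcendence degree one, and not critical. Then any output $(\nu,\xi)$ is generic, or else $\nu$ is transcendental and one column of \eqref{eq:table} holds.
\end{lemma}

\begin{proof}
If $\mu=-1$, then $\eta$ is transcendental. For every $\xi$, the second equation of \eqref{eq:C} is a nontrivial polynomial equation in $\eta$. So $\xi$ is transcendental, and $(-1,\xi)$ is generic.

Assume that $\mu\ne-1$. We claim that there is no place at which $\theta\to\infty$ while $\nu$ has a finite nonzero value. At such a place, \eqref{eq:B} gives $\mu+\mu^{-1}\sim\theta^2$. After inverting $(\mu,\eta)$ if necessary, we have $\mu\sim\theta^2$. Then \eqref{eq:solve} gives $\eta\sim\theta^{-1}$, so the pair is critical. This proves the claim.

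If $\nu$ were algebraic, the claim would make $\theta$ algebraic. Then $\mu$ and $\eta$ would be algebraic by \eqref{eq:B} and \eqref{eq:solve}. Hence $\nu$ is transcendental.

Suppose that $\xi=\pm\nu^k$. Then
\[
 \theta=\frac{\nu\pm\nu^k}{1\pm\nu^{k+1}},
\]
and the denominator is nonzero. By the claim, this rational function of $\nu$ has no pole in $\Qb^*$. A common nonzero root of its numerator and denominator must be $\pm1$, so the denominator has no other root in $\Qb^*$. This leaves the five values of $\xi$ in \eqref{eq:table}, together with $\xi=1$ and $\xi=\nu^{-2}$. The value $\xi=1$ gives $\theta=1$. The value $\xi=\nu^{-2}$ gives $\theta=y-1$, and then $\mu=1$ by \eqref{eq:B}. Both contradict admissibility.
\end{proof}

\begin{corollary}\label{cor:monomial}
Let $\mu$ be transcendental, and let $k$ be a nonzero integer. Then $(\mu,\mu^{2k})$ is admissible. Its outputs are generic if $k\ne-1$. If $k=-1$, they have the form $(\nu,-\nu^{-3})$ with $\nu$ transcendental.
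\end{corollary}

\begin{proof}
Since $\mu\eta^2=\mu^{4k+1}$, the pair is not critical. Only the fourth column of \eqref{eq:table} can hold.
\end{proof}

\subsection{Galois conjugates}

Given $(\mu,\lambda)$, a \emph{conjugate} of $\lambda$ is its image under an automorphism of $\C$ that fixes $\mu$.

\begin{lemma}\label{lem:conjugates}
Let $(\mu,\lambda)$ be generic. There are conjugates $\lambda',\lambda''$ of $\lambda$ such that $(\mu,\lambda'\lambda'')$ is admissible and has an output $(\nu,\xi)$ with one of the following properties:
\begin{enumerate}
\item $(\nu,\xi)$ is generic;
\item $\nu$ is transcendental, $\xi=\pm\nu^k$ for some $k\in\Z$, and $-\lambda$ is a conjugate of $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu$ and $\lambda$ are algebraically independent, then $\mu^2/\lambda$ is a conjugate of $\lambda$, and Corollary~\ref{cor:monomial} gives (1). So assume that the transcendence degree is one.

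\underline{Case 1, $(\mu,\lambda^2)$ is not critical}. If $\mu\lambda^2=-1$, then $\mu$ is transcendental and $-\lambda$ is a conjugate of $\lambda$. Take $\lambda'=\lambda$ and $\lambda''=-\lambda$. The pair $(\mu,\mu^{-1})$ is admissible and not critical, and the third column of \eqref{eq:table} gives (2).

Otherwise take $\lambda'=\lambda''=\lambda$. Genericity gives $\lambda^2\neq1$ and $\mu^2\lambda^2\ne1$. So the pair is admissible, and the fourth column does not hold. By Lemma~\ref{lem:noncritical}, either (1) holds, or $\mu$ is transcendental and $\lambda$ is a root of one of
\[
 X^2+1,\qquad X^2+\mu,\qquad \mu X^2-1,\qquad \mu X^4+1 .
\]
These polynomials are even and irreducible over $\Q(\mu)$, so (2) holds.

\underline{Case 2, $(\mu,\lambda^2)$ is critical}. Fix a place at which $\mu\lambda^4\to1$ and $\mu\to0$ or $\infty$. It is induced by an embedding of $F$ in the field of Puiseux series over $\Qb$ in $\mu$ or $\mu^{-1}$. The substitution $\mu^r\mapsto e^{2\pi ir}\mu^r$, $r\in\Q$, restricts to an automorphism $g$ of $F$ that fixes $\mu$, and $g$ extends to $\C$. The conjugates $\lambda_j=g^j(\lambda)$ satisfy $\lambda_j\sim i^{-j}\lambda$.

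Put $\eta=\lambda_0\lambda_1$. Then $\mu\eta^2\to-1$, so $(\mu,\eta)$ is admissible. Let $(\nu,\xi)$ be an output. To find its leading terms, we may invert either pair. So assume that $\mu\to\infty$. Then $\theta\sim\eta^{-1}\to\infty$ and $\mu\sim-\theta^2$. Equation \eqref{eq:B} gives $y\sim2\theta$. Thus $\nu$ is transcendental, and we may assume that $\nu\sim2\theta$. By \eqref{eq:solve},
\[
 \nu\xi=\frac{\nu(\theta-\nu)}{1-\nu\theta}\to1 .
\]
Hence either $(\nu,\xi)$ is generic or $\xi=\nu^{-1}$.

In the latter case, Lemma~\ref{lem:table} gives $\mu\lambda_0^2\lambda_1^2=-1$. Applying $g$ gives $\mu\lambda_1^2\lambda_2^2=-1$, so $\lambda_2=\pm\lambda$. Since $\lambda_2\sim-\lambda$, we have $\lambda_2=-\lambda$, and (2) holds.
\end{proof}

\subsection{The two-step construction}

We now define a property that passes to every double.

\begin{definition}
A knot $K$ is \emph{$d$-flexible} if $\ar(K)\ge d$ and one of the following holds:
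\begin{enumerate}
\item[(a)] $K$ has a generic rank-$d$ point;
\item[(b)] $K$ has rank-$2d$ inputs $(\mu,\mu^{2k})$ and $(\mu,\mu^{2k'})$, where $\mu$ is transcendental, $k,k'\in\Z$, and $|k-k'|\ge2$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:flexible}
If $K$ is $d$-flexible, then every double $J=D_t^\eps(K)$ is $2d$-flexible. Consequently, $\ar(D_\bs(K))\ge2^Nd$ for every word $\bs$ of length $N$.
\end{theorem}

\begin{proof}
In case (b), one of $\eps(k+t)$ and $\eps(k'+t)$ lies outside $\{0,-1\}$. Corollary~\ref{cor:monomial} and Proposition~\ref{prop:step} give a generic rank-$2d$ point of $J$.

In case (a), let $\mu$ and $\lambda$ be the eigenvalues of $\mV$ and $\lV$ on the peripheral line, using \eqref{eq:gluing}. This pair is generic. For each conjugate $\kappa$ of $\lambda$, there is a full $d$-dimensional representation $V_\kappa$ of $\pi_K$ in which these eigenvalues are $\mu$ and $\kappa$. Choose $\lambda',\lambda''$ as in Lemma~\ref{lem:conjugates}. Let $\sigma$ be the corresponding representation from Lemma~\ref{lem:block}, with $\sigma(\lV)=\diag(\lambda',1/\lambda'')$. Gluing $\sigma$ to $V_{\lambda'}\oplus V_{\lambda''}^*$ shows that $(\nu,\xi^\eps)$ is a rank-$2d$ point of $J$. If it is generic, we are done.

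Otherwise $\nu$ is transcendental, $\xi=\pm\nu^k$, and $-\lambda',-\lambda''$ are also conjugates of $\lambda$. The point just found gives the rank-$4d$ input $(\nu,\nu^{2\eps k})$ of $J$. To find a second input, define $\tau\colon G\to\GL_2(\C)$ by
\[
 \tau(x_1)=\diag(1,\nu^{-1}),\qquad\tau(x_2)=\diag(\nu^{-1},1),\qquad
 \tau(\lV)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $\tau(\mV)=1$ and $\tau(h)=\diag(\nu^{-2},\nu^2)$. In $\sigma\otimes\tau$, the joint eigenvalues of $(\mV,\lV)$ are $(\mu,\pm\lambda')$ and $(\mu^{-1},\pm1/\lambda'')$. By Lemma~\ref{lem:glue}, we can glue $\sigma\otimes\tau$ to
\[
 V_{\lambda'}\oplus V_{-\lambda'}\oplus V_{\lambda''}^*\oplus V_{-\lambda''}^* .
\]
Since $\det\sigma(h)=1$, the joint eigenvalues of $(x_1,h)$ in $\sigma$ are $(\nu,\xi)$ and $(1,\xi^{-1})$. In $\sigma\otimes\tau$, the eigenvalues of $x_1$ are therefore $\nu,1,1,\nu^{-1}$. On the first and last eigenlines, $h$ acts by $\xi\nu^{-2}$ and $\xi^{-1}\nu^2$. So $(\nu,\nu^{2\eps(k-2)})$ is also a rank-$4d$ input of $J$, and (b) holds for $J$.
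\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:twisted}]
If the point is generic, apply Theorem~\ref{thm:flexible}. Otherwise $\mu$ is transcendental, $\lambda=\pm\mu^{-w}$, and $\bs$ is not $w$-resonant. We use induction on $N$, the case $N=0$ being clear.

Apply Proposition~\ref{prop:step} and Corollary~\ref{cor:monomial} to the rank-$2d$ input $(\mu,\lambda^2)$, with $k=\eps_1(t_1-w)\ne0$. If $k\neq-1$, the first double has a generic rank-$2d$ point, and Theorem~\ref{thm:flexible} applies. If $k=-1$, it has a transcendental rank-$2d$ point $(\nu,-\nu^{-3\eps_1})$. In this case $t_1=w-\eps_1$, so the rest of the word is not $3\eps_1$-resonant. The inductive hypothesis applies.
\end{proof}

\subsection{Arbitrary nontrivial companions}

Suppose that an irreducible $\SL_2(\C)$ representation of $\pi_K$ has a peripheral eigenvector with eigenvalues $(M,L)$, where $M^2\ne1$. Twisting by the character $m\mapsto M$ gives the rank-two point $(M^2,L)$. We obtain such representations from a theorem of Kronheimer--Mrowka, as is done for the $A$-polynomial in \cite{Boden,BoyerZhang,DG}.

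\begin{proof}[Proof of Theorem~\ref{thm:untwisted}]
An infinite constructible set is uncountable. So $K$ has a transcendental rank-$d$ point with $\lambda\ne\pm1$. If $\lambda=\pm\mu^{-w}$, then $w\ne0$, and untwisted words are not $w$-resonant. The inequality just proved gives the lower bound, and \eqref{eq:chain} gives the equalities.

Now let $K$ be nontrivial. By \cite[Theorem 1]{KM}, for rational $r$ with $|r|\le2$, the fundamental group of $r$-surgery on $K$ has a homomorphism to $\operatorname{SU}(2)$ with noncyclic image. For $r=1/n$ the image is perfect. So the representation is irreducible, and the meridian is not central. This gives a rank-two point with $\mu\lambda^{2n}=1$. Since $\mu\ne1$, we have $\lambda\ne\pm1$.

Take $n=j!$ for $j=1,2,\dots$. If one point occurs for two values of $j$, then its coordinate $\lambda$ is a root of unity. It cannot then occur for large $j$, since that would force $\mu=1$. Hence there are infinitely many points.
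\end{proof}

\section{Upper bounds for resonant words}\label{sec:upper}

This section extends the square-knot obstruction of \cite{GGLW} to the knots $T(p,p+1)$ and to all microlocal ranks. The second extension lets the obstruction pass through any number of doubles.

For a representation $V$ of $\pi_K$, put $[V]=\sum_g(g-1)V$. It suffices to sum over a generating set, so $\dim[V]\le b(K)\dim(m-1)V$. Call $V$ \emph{extremal} if equality holds and $[V]\ne0$. In that case, for any $b(K)$ meridians $m_i$ that generate $\pi_K$, the sum of the spaces $(m_i-1)V$ is direct. If $\ar(K)=b(K)$, then $K$ has an extremal representation.

\begin{definition}
A nontrivial knot is \emph{rigid of weight $w$} if, in each of its extremal representations, $\ell m^w$ acts on $(m-1)V$ as one of the scalars $\pm1$.
\end{definition}

\begin{lemma}\label{lem:rigid}
An exceptional knot $K$ is rigid of weight $w(K)$.
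\end{lemma}

\begin{proof}
First let $K=T(p,p+1)$. Its group is $\langle x,y\mid x^p=y^{p+1}\rangle$, with $m=xy^{-1}$ and $\ell=y^{p+1}m^{-p(p+1)}$. Put $m_j=y^jmy^{-j}$, which depends only on $j$ modulo $p+1$. The relation says that $y=m_0m_1\cdots m_{p-1}$, so these $p$ meridians generate.

Let $V$ be extremal, and put $W_j=(m_j-1)V=y^jW_0$. For $v\in W_0$, the equation $m_0^{-1}yv=m_1\cdots m_{p-1}v$ can be written as
\[
 (m_0^{-1}-1)yv+yv=v+\sum_{j=1}^{p-1}(m_j-1)m_{j+1}\cdots m_{p-1}v .
\]
Compare components in $W_0\oplus\dots\oplus W_{p-1}$. Descending from $j=p-1$, we find that $m_jv=v$ for $2\le j\le p-1$. The component in $W_0$ gives $m_0^{-1}yv=yv+v$, or equivalently $m_{-1}v=v-y^{-1}m_0v$.

Set $u_j=y^{-j}(-m_0)^jv\in W_{-j}$. Conjugating these two facts gives
\[
 m_{-j-1}u_j=u_j+u_{j+1},\qquad m_{-i}u_j=u_j\quad\text{for }2\le i-j\le p-1 .
\]
Since $y=m_{1-p}\cdots m_{-1}m_0$, it follows that
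\[
 -u_{-1}=ym_0^{-1}v=m_{1-p}\cdots m_{-1}u_0=u_0+\dots+u_{p-1}.
\]
Replacing $v$ by $-m_0v$ and applying $y^{-1}$ gives $u_0+\dots+u_p=0$. Hence $u_{-1}=u_p$, which says that $y^{p+1}=(-m)^{p+1}$ on $W_0$. So $\ell m^{p^2-1}$ acts on $W_0$ as $(-1)^{p+1}$.

Taking the mirror image negates the weight. The group of a connected sum of knots $K_i$ is generated by the common meridian and $b(K_i)-1$ further meridians of each summand. So an extremal representation is extremal on each summand. The longitudes multiply, and therefore the weights add.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $K$ be nontrivial, and let $V$ be an extremal representation for $D^\eps_t(K)$. Put $W_i=(x_i-1)V$. Then $V$ is extremal for $K$, and $(m_K-1)V=W_1\oplus W_2$.
\end{lemma}

\begin{proof}
Put $k=\dim W_1=\dim W_2$, $b=b(K)$, and $U=(m_K-1)V$. Since $m_K$ is a word in $x_1,x_2$, we have $U\subset W_1+W_2$. The satellite group is generated by $x_1$, $x_2$, and $b-1$ conjugates of $m_K$. Therefore
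\[
 2bk=\dim[V]\le\dim(W_1+W_2)+(b-1)\dim U\le2bk .
\]
As $b\ge2$, this forces $\dim U=2k$. So $U=W_1\oplus W_2$, and $[V]$ is the same for both groups.
\end{proof}

\begin{proposition}\label{prop:resonant}
If $K$ is rigid of weight $w$ and $\bs$ is $w$-resonant, then $D_\bs(K)$ has no extremal representation. In particular, $\ar(D_\bs(K))<b(D_\bs(K))$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:restrict}, if a nontrivial knot has no extremal representation, then neither do its doubles. It therefore suffices to prove two statements about $J=D_t^\eps(K)$. If $t=w$, then $J$ has no extremal representation. If $t=w-\eps$, then $J$ is rigid of weight $3\eps$. Let $V$ be extremal for $J$, and keep the notation of the last proof.

If $t=w$, then $\lV$ is a scalar on $U=W_1\oplus W_2$. This gives $W_2=\lV^{-1}W_1=W_1$, a contradiction.

If $t=w-\eps$, then $g=\lV\mV$ is a scalar on $U$. It commutes with $\mV$, so it is the same scalar on $V/\ker(\mV-1)\cong U$. The space $\ker(\mV-1)$ has codimension $2k$ and contains $\ker(x_1-1)\cap\ker(x_2-1)$, so these two spaces are equal. Thus $x_1-1$ factors through a map $V/\ker(\mV-1)\to U$, and $g$ commutes with $x_1$ on $V$.

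It follows that $x_2=\mV x_1\mV^{-1}$ and $x_0=\mV^{-1}x_1\mV$ on $V$. The first equation reduces to $x_1x_2x_1=x_2x_1x_2$. The second then gives $x_0=x_1^{-3}x_2x_1^3$, and so
\[
 h=x_1^{-4}x_2x_1^2x_2=x_1^{-6}(x_1x_2)^3 .
\]
Hence $x_1,x_2$ define a representation of the group of $T(2,3)$, in which $h$ is the longitude. It is extremal because $W_1\cap W_2=0$. By Lemma~\ref{lem:rigid}, $\ell_Jm_J^{3\eps}=(hx_1^3)^\eps$ acts on $W_1$ as $\pm1$.
\end{proof}

\section{Companions of maximal augmentation rank}\label{sec:companions}

\subsection{Two-bridge knots and torus knots}

Part (1) of the next lemma is due to Cornwell; see \cite[Corollary 1.7]{Cornwell}. We prove both parts with a block version of Levelt's construction of hypergeometric groups \cite[Section 3]{BH}.

\begin{lemma}\label{lem:torus}
Let $2\le p<q$ be coprime, and let $\mu$ be transcendental.
\begin{enumerate}
\item $T(p,q)$ has the rank-$p$ point $(\mu,(-1)^{p-1}\mu^{-(p-1)q})$.
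\item If $q\ge p+2$, it has the rank-$2p$ input $(\mu,\mu^{-2pq})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the group as $\langle x,y\mid x^p=y^q\rangle$. Then $m=x^ay^b$ with $aq+bp=1$, and $\ell=x^pm^{-pq}$. Let $A,B$ be invertible matrices with $A^p$ and $B^q$ scalar. There are scalars $c_1,c_2$ such that $x\mapsto c_1A^q$, $y\mapsto c_2B^{-p}$ is a representation with $m\mapsto AB^{-1}$. Indeed, these requirements prescribe $c_1^pc_2^{-q}$ and $c_1^ac_2^b$, and the matrix of exponents has determinant one. The elements $x^a$ and $y^{-b}$ act by the same scalar multiple of $A$ and $B$. So if $A$ and $B$ have no common eigenvalue, there is no trivial subrepresentation or quotient.

Let $P(s),Q(s)$ be monic $k\times k$ matrix polynomials of degree $p$ with invertible constant terms. Identify both $\C[s]^k/P\,\C[s]^k$ and $\C[s]^k/Q\,\C[s]^k$ with the space of polynomial vectors of degree less than $p$. Let $A$ and $B$ be multiplication by $s$ in these two modules. Then $AB^{-1}$ fixes every vector with zero constant term, and acts on the quotient $\C^k$ by $P(0)Q(0)^{-1}$. We take $P=(s^p-\alpha)I_k$, so that $A^p=\alpha$.

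For (1), let $k=1$, let $Q$ divide $s^q-1$, and put $\alpha=-\mu Q(0)$. As $\alpha$ is transcendental, $A$ and $B$ have no common eigenvalue. So the representation is full, with meridian eigenvalue $\mu$. The $p$ eigenvalues of $x$ are distinct, so they are all the $p$th roots of the scalar $x^p$. Hence $x^p=(-1)^{p-1}\det x=(-1)^{p-1}\mu^q$, which gives the longitude eigenvalue.

For (2), let $k=2$, and choose distinct $q$th roots of unity $\beta_1,\dots,\beta_{p-2},\gamma_1,\dots,\gamma_4$. If $q$ is even, then $q\ge6$, and we arrange that exactly one $\gamma_j$ is a nonsquare in the group of $q$th roots of unity. Put
\[
 Q(s)=\prod_{j}(s-\beta_j)\cdot
 \begin{pmatrix}s-\gamma_1&u\\0&s-\gamma_2\end{pmatrix}
 \begin{pmatrix}s-\gamma_3&0\\1&s-\gamma_4\end{pmatrix}.
\]
Since $Q(\beta_j)=0$, each double eigenvalue $\beta_j$ of $B$ has a two-dimensional eigenspace. So $B$ is diagonalizable and $B^q=1$. By our choices, $\det Q(0)$ has a square root $\alpha$ with $\alpha^q=-1$. With this $\alpha$, the matrices $A$ and $B$ have no common eigenvalue.

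The matrix $P(0)Q(0)^{-1}$ has determinant one, and its trace is a nonconstant affine function of $u$. Choose $u$ so that its eigenvalues are $\mu^{\pm1}$. The representation is then full. Since $x^p$ is scalar, the resulting input is $(\mu,\mu^{-2pq})$.
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
Let $K$ be hyperbolic, and let $\mu$ be transcendental. Then $K$ has rank-two points $(\mu,\lambda)$ and $(\mu,\lambda')$ such that $\lambda/\lambda'\ne\pm\mu^k$ for every $k\in\Z$.
\end{lemma}

\begin{proof}
Thurston's deformation of the complete structure \cite[Section 4]{NZ} gives irreducible $\SL_2(\C)$ representations, for $u$ near $0$, with peripheral eigenvalues $(\pm e^{u/2},\pm e^{v(u)/2})$. Here $v$ is holomorphic, and the cusp shape $v'(0)$ is not real. Using complex conjugation as well, we obtain the rank-two points $(e^u,\pm e^{v(u)/2})$ and $(e^u,\pm e^{\overline{v(\bar u)}/2})$.

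At $u=0$, the logarithmic derivative of the ratio of the second coordinates is nonzero and purely imaginary. So this ratio is not identically $\pm e^{ku}$ for any $k\in\Z$. The assertion therefore holds for $\mu=e^u$, for all but countably many small $u$. Finally, the automorphisms of $\C$ act transitively on the transcendental numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The strict inequality follows from Lemma~\ref{lem:rigid} and Proposition~\ref{prop:resonant}. For the other cases, put $b=b(K)$ and fix a transcendental $\mu$. A two-bridge knot is either hyperbolic or a torus knot \cite{Menasco}. So each summand $K_i$ has a rank-$b(K_i)$ point with first coordinate $\mu$. Lemma~\ref{lem:sum} combines these into a rank-$b$ point of $K$.

Suppose that some summand is hyperbolic. Use each of its two points from Lemma~\ref{lem:hyperbolic}, keeping the other choices fixed. At least one of the two resulting points of $K$ is generic, so $K$ is $b$-flexible.

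Suppose that all summands are torus knots. The point of $K$ is then $(\mu,\pm\mu^{-w})$ for an integer $w$, and it gives the rank-$2b$ input $(\mu,\mu^{-2w})$. If $K$ is exceptional, then $w=w(K)$, and the inequality of Theorem~\ref{thm:twisted} applies. Otherwise some summand is $T(p,q)$ or its mirror image, with $q\ge p+2$. Use Lemma~\ref{lem:torus}(2) on that summand. On each other summand, use the sum of the representation in Lemma~\ref{lem:torus}(1) and its dual. By Lemma~\ref{lem:sum} with $k=2$, we get a rank-$2b$ input $(\mu,\mu^{-2(w\pm q)})$. So $K$ is again $b$-flexible.

In the flexible cases, Theorem~\ref{thm:flexible} gives the lower bound. Then \eqref{eq:chain} gives \eqref{eq:sharp}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:twisted}]
The knots $T(2,3)$ and $T(3,4)$ have coprime weights $3$ and $8$. So every integer $w$ is the weight of an exceptional knot $K$. This knot has a transcendental rank-$b(K)$ point $(\mu,\pm\mu^{-w})$, and Theorem~\ref{thm:classification} applies.
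\end{proof}

\subsection{Montesinos knots}

We deform the reflection quotient used by Boileau--Zieschang \cite{BZ}, by means of Vinberg's nonsymmetric Cartan matrices \cite{Vinberg}. The meridian eigenvalue is constant along this deformation, so the branch criterion of \cite{GGLW} does not apply to it.

\begin{proof}[Proof of Theorem~\ref{thm:prime}(1)]
Let the tangles have fractions $\beta_i/\alpha_i$, $1\le i\le n$. Then $b(K)=n$ by \cite{BZ}. Let $s$ be transcendental, let $e_1,\dots,e_n$ be a basis of $\C^n$, and put $e_{n+1}=se_1$. Define covectors $f_1,\dots,f_n$ and $f_{n+1}=s^{-1}f_1$ by
\[
 f_i(e_i)=2,\qquad f_i(e_{i+1})=f_{i+1}(e_i)=-2\cos(\pi/\alpha_i)\qquad(1\le i\le n),
\]
with $f_i(e_j)=0$ for distinct indices that are not cyclically adjacent. The determinant of $(f_i(e_j))_{i,j\le n}$ is a Laurent polynomial in $s$ over $\Qb$. Its coefficient of $s$ is $\pm\prod_i2\cos(\pi/\alpha_i)\neq0$. So $f_1,\dots,f_n$ are a basis.

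Put $r_i=1-e_if_i$, so that $r_{n+1}=r_1$. The reflections $r_i,r_{i+1}$ generate a dihedral group of order $2\alpha_i$. Let $\Phi_i$ be its root system, with simple roots $e_i,e_{i+1}$. Each reflection of this group has exactly two roots in $\Phi_i$, and they are opposite.

The $i$th tangle has a Fox $\alpha_i$-coloring in which the two left ends agree, the two right ends agree, and these two colors differ by a unit. So its arcs can be labeled by reflections in this dihedral group, with $r_i$ at both left ends and $r_{i+1}$ at both right ends. Together the labelings define a representation of $\pi_K$. It is full because the $e_i$ and the $f_i$ are bases.

Up to a power of the meridian, the longitude is the product of the labels of the overpasses met along $K$. Applying these reflections in turn carries a root of the initial arc to a root of each later arc. Inside the $i$th tangle, this transport preserves $\Phi_i$. As $\alpha_i$ is odd, both strands of the tangle run from left to right, so each carries $e_i$ to $\pm e_{i+1}$. The knot runs twice around the cycle of tangles. Hence the longitude eigenvalue is $\pm s^{\pm2}$.

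Thus $(-1,\pm s^{\pm2})$ is a generic rank-$n$ point, and Theorem~\ref{thm:flexible} applies.
\end{proof}

\subsection{\texorpdfstring{$\pi$}{Pi}-hyperbolic knots}

The relation between double branched covers and augmentations with $\mu=-1$ is studied in \cite{CornwellCover}. We show that the rank-three representation coming from a hyperbolic structure deforms with varying $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:prime}(2)]
The group $\Gamma=\pi_K/\langle\!\langle m^2\rangle\!\rangle$ is a cocompact lattice in $\operatorname{PSL}_2(\C)$. Let $V$ be $\Sym^2\C^2$, twisted by the character $m\mapsto-1$. It is irreducible, and $m$ acts as $\diag(-1,1,1)$. We have
\[
 \End V=\C\oplus\Sym^2\C^2\oplus\Sym^4\C^2 .
\]
By Raghunathan's theorem \cite{Raghunathan}, \cite[Section 2]{MP}, a closed oriented hyperbolic three-manifold has no first cohomology with coefficients in a positive symmetric power of its holonomy. Apply this to a torsion-free subgroup of finite index in $\Gamma$, and note that $H^1(\Gamma;\C)=0$. We get $H^1(\Gamma;\End V)=0$. By Weil's theorem \cite{Weil}, the conjugacy class of $V$, which has dimension $8$, is open in $\operatorname{Hom}(\Gamma,\GL_3(\C))$.

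Let $R$ be the variety of representations $\pi_K\to\GL_3(\C)$ that send $m$ to a conjugate of $\diag(\mu,1,1)$ for some $\mu\ne1$. Each such conjugacy class of matrices has dimension $4$. Choose a bridge sphere with $2b$ punctures. Define $R_\Sigma$ and $R_\pm$ in the same way for the punctured sphere and the two tangle complements, using one value of $\mu$ for all positive meridians.

The tangle groups are quotients of the group of the punctured sphere, and each is free on $b$ meridians. So $R_\pm$ are subvarieties of $R_\Sigma$ of dimension $1+4b$, and $R=R_+\cap R_-$. The product of the matrices at the punctures lies in $\SL_3(\C)$, and this product map is a submersion at irreducible tuples. So $R_\Sigma$ is smooth at $V$, of dimension $1+8b-8$. A component of $R$ through $V$ therefore has dimension at least $2(1+4b)-(8b-7)=9$.

The function $\mu$ is not constant on this component, since representations with $\mu=-1$ factor through $\Gamma$. Irreducibility is a Zariski-open condition, so $K$ has a rank-three point with $\mu$ transcendental. Apply Theorem~\ref{thm:twisted}.
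\end{proof}

\section{Varying the framing}

In this section the peripheral data may be algebraic. Changing the framing moves the input unless $\mu=-1$. At the points $(-1,\pm1)$, we replace the direct sum by a self-extension.

\begin{lemma}\label{lem:extension}
Let $(-1,\lambda)$ be a rank-$d$ point of $K$. There is a full $2d$-dimensional representation with peripheral part $\C[\delta]/(\delta^2)$, on which
\[
 m=-(1+a\delta),\qquad\ell=\lambda(1+a'\delta),\qquad(a,a')\ne(0,0).
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the given representation on $V=U\oplus V^m$, and let $T$ be the boundary of the knot exterior $E$. The meridian acts by $-1$ on the off-diagonal blocks of $\End V$. Hence
\[
 H^1(T;\End V)=H^1(T;\End U)\oplus H^1(T;\End V^m).
\]
The two summands are orthogonal for the symplectic form given by the cup product and the trace. By Poincar\'e--Lefschetz duality, the image $\Lambda$ of $H^1(E;\End V)$ is Lagrangian. The local system $\End V^m$ extends over the solid torus with meridian $m$. The image of the cohomology of that solid torus is likewise a Lagrangian subspace $\Lambda_0$ of the second summand.

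By linear symplectic reduction, $\Lambda\cap(H^1(T;\End U)\oplus\Lambda_0)$ projects onto a line in $H^1(T;\End U)=\C^2$. So there is a cocycle $z\colon\pi_K\to\End V$ with $z(m)=\diag(a,0)$, $z(\ell)=\diag(a',*)$, and $(a,a')\neq(0,0)$. Let $g$ act on $V\otimes\C[\delta]/(\delta^2)$ by $(1+z(g)\delta)\rho(g)$. This is an extension of $\rho$ by itself, so it has no trivial subrepresentation or quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $(\mu,\lambda)$ be a point of rank $\ar(K)$, and put $\eta_t=(\lambda\mu^t)^{2\eps}$.

\underline{Case 1, $\mu\ne-1$}. Proposition~\ref{prop:step} applies unless $\eta_t\in\{1,-\mu^{-1}\}$ or $\nu=1$. By \eqref{eq:B}, the last condition means that
\begin{equation}\label{eq:parabolic}
 (\theta-1)^2=\mu+\mu^{-1}-2 .
\end{equation}
The map $\eta\mapsto\theta$ is a M\"obius transformation, so at most four values of $\eta$ are excluded. We are done unless $\mu^2$ has order $2$, $3$, or $4$.

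In those cases $|\mu|=1$, and the M\"obius transformation takes the unit circle to $\mathbb R\cup\{\infty\}$. The solutions of \eqref{eq:parabolic} are nonreal and complex conjugate. They correspond to one value of $\eta$ inside the unit circle and one outside. The $\eta_t$ all have the same modulus and take at least two values. If all were excluded, their set of values would be $\{1,-\mu^{-1}\}$. Then $\mu^2$ would have order two, so these two values would be opposite. This gives $\mu=1$, a contradiction.

\underline{Case 2, $\mu=-1$}. If $\lambda\ne\pm1$, then $(-1,\eta_t)$ is admissible and $\nu=-1$, for every $t$. Otherwise, use Lemma~\ref{lem:extension}. For all but at most four values of $t$, we have
\[
 a'+ta\ne0\qquad\text{and}\qquad r:=\frac{\eps a}{a'+ta}\notin\{-2,\,-2\pm2i\}.
\]
For such $t$, there is a basis of the peripheral part in which
\[
 \mV=-\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad \lV=\pm\begin{pmatrix}1&1\\0&1\end{pmatrix}.
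\]
Choose $c$ with $c^2=-4/(r+2)$, and put
\[
 X_1=\begin{pmatrix}-c-2/c&-1/c\\c&0\end{pmatrix},\qquad X_2=\lV^{-1}X_1\lV .
\]
Then
\[
 X_1^{-1}X_2=\begin{pmatrix}1&1\\c^2&c^2+1\end{pmatrix},\qquad
 X_2X_1^{-1}=\begin{pmatrix}2c^2+3&2c^2+5+4/c^2\\-c^2&-c^2-1\end{pmatrix}=\mV X_1^{-1}X_2 .
\]
So $x_i\mapsto X_i$ defines a representation of $G$ with the required boundary values. The eigenvalues of $X_1$ are distinct, because $(r+2)^2\ne-4$. Divide both $X_i$ by one of these eigenvalues, and apply Lemma~\ref{lem:glue}. The result is full, of microlocal rank one, and of dimension $2\ar(K)$.
\end{proof}

\section{The first two Whitehead doubles of the square knot}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
The knot $S=T(2,3)\#\overline{T(2,3)}$ is exceptional of weight zero. So Theorem~\ref{thm:classification} gives $\ar(\Wh^N(S))<3\cdot2^N$ for all $N\geq1$.

For the lower bounds we use a special case of the branch argument of \cite{GGLW}. Suppose that $\mu\to\infty$ and $\eta\to\infty$ at some place. Then $(\mu,\eta)$ is admissible and $\theta\to0$. By \eqref{eq:B}, an output or its inverse has $\nu\to\infty$, and then \eqref{eq:solve} gives $\xi\to\infty$. The inversion is harmless, since the sets of points and of inputs of a given rank are invariant under it.

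Let $\mu$ be transcendental. The two trefoils have the rank-two points $(\mu,-\mu^{-3})$ and $(\mu,-\mu^3)$, respectively, and every knot has the rank-one point $(\mu,1)$. By Lemma~\ref{lem:sum}, $S$ has the rank-two point $(\mu,-\mu^3)$ and the rank-three point $(\mu,1)$. Let $V_3$ realize the latter. These two points give the rank-five input $(\mu,-\mu^3)$.

Let $\sigma$ be the representation from Lemma~\ref{lem:block} with $\sigma(\lV)=\diag(-\mu^3,1)$, and let $(\nu,\xi)$ be its output. Up to inversion, $\nu$ and $\xi$ have a common pole. In particular $\nu\neq1$, so $\ar(\Wh(S))\ge5$.

Next, take the traceless endomorphisms of the two-dimensional representation of $\overline{T(2,3)}$. This three-dimensional representation is full, by Schur's lemma and self-duality. Its peripheral part is $(\mu,\mu^6),(\mu^{-1},\mu^{-6})$. For $T(2,3)$, take the sum of the two-dimensional representation and its dual. Lemma~\ref{lem:sum} combines these into a full five-dimensional representation $V_5$ for $S$, with peripheral part $(\mu,-\mu^3),(\mu^{-1},-\mu^{-3})$.

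The representation $V_5\oplus V_3\oplus V_3^*$ has dimension $11$, and its peripheral part is
\[
 (\mu,-\mu^3),\ (\mu^{-1},1),\qquad(\mu^{-1},-\mu^{-3}),\ (\mu,1).
\]
These are the joint eigenvalues of $(\mV,\lV)$ in $\sigma\oplus\sigma^*$. By Lemma~\ref{lem:glue}, $(\nu,\xi^2)$ is a rank-$11$ input of $\Wh(S)$. Up to inversion, its coordinates have a common pole, and hence so do those of its output. Thus $\Wh^2(S)$ has a rank-$11$ point with both coordinates transcendental. Theorem~\ref{thm:twisted} now gives $\ar(\Wh^N(S))\ge11\cdot2^{N-2}$ for all $N\ge2$.
\end{proof}

\end{document}
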